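\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,booktabs,tabularx}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\enc}{\operatorname{enc}}

\title{Integer Cone Optimization with Convex Costs:\\
A Short Proof without Reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jansen, Ohnesorge, and Schumacher that
integer cone optimization with convex costs, over $\tau$ polytopes with $d$
integer and any number of continuous coordinates, is solvable deterministically
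in time $2^{\tau\log(\tau+1)\,2^{O(d)}}\cdot|I|^{O(1)}$. Their algorithm solves
a relaxation over residue classes and then reconstructs generators from a
fractional solution. We show that after a small quadratic perturbation of the
costs, every optimum of the relaxation is already integral and uses at most one
generator per class. The generators are then obtained from one division per
class and one explicit linear program. The proof also lowers the number of
generators per type in the output from $2^{2d+1}$ to the optimal $2^d$.

\smallskip\noindent\textbf{Keywords.} Integer cones, parameterized algorithms,
strict convexity.
\end{abstract}

\section{Introduction}

Many packing and scheduling problems ask for a multiset of local configurations
whose sum meets a global requirement. In the \emph{Cone and Polytope
Intersection} problem the configurations, or \emph{generators}, are the lattice
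points of a polytope $P\subseteq\R^d$, and one asks whether some nonnegative
integer combination of them lies in a given polyhedron $Q$.

Eisenbrand and Shmonin~\cite{ES06} showed by an exchange argument that $2^d$
distinct generators always suffice. Goemans and Rothvoss~\cite{GR20} solved the
problem in polynomial time for each fixed $d$, using $2^{2d+1}$ generators.
Jansen and Klein~\cite{JK20} gave an algorithm whose parameters are $d$ and the
number of vertices of the integer hull. Koana and Kumabe~\cite{KK26} then proved
that the special case of high-multiplicity bin packing is fixed-parameter
tractable in $d$ alone. Building on their method, Jansen, Ohnesorge, and
Schumacher~\cite{JOS26} settled the following general problem.

Let $d\ge1$ and $k\ge0$. For each \emph{type} $t\in[\tau]$ the input contains a
rational polytope $P^{(t)}\subseteq\R^{d+k}$ and a densely encoded rational
polynomial $f^{(t)}$ in $d$ variables. This polynomial is convex on the
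projection $P^{(t)}_{\mathrm x}$ of $P^{(t)}$ to the first $d$ coordinates. The
generators of type $t$ are the points $(x,u)\in P^{(t)}\cap(\Z^d\times\R^k)$. A
solution gives them multiplicities $\lambda^{(t)}_{x,u}\in\Z_{\ge0}$, finitely
many of which are nonzero. The \emph{aggregate} $(y^{(t)},v^{(t)})$ and the
\emph{count} $N^{(t)}$ of type $t$ are defined by
$(y^{(t)},v^{(t)},N^{(t)})=\sum_{x,u}\lambda^{(t)}_{x,u}\,(x,u,1)$. For rational
polyhedra $Q\subseteq\R^{d+k}$ and $\mathcal A\subseteq\R^{\tau(d+k+1)}$, the
problem is
\begin{equation}\label{eq:main}\tag{$\clubsuit$}
\min\Bigl\{\sum_{t,x,u}\lambda^{(t)}_{x,u}f^{(t)}(x)\ :\
\sum_{t}(y^{(t)},v^{(t)})\in Q,\quad
(y^{(t)},v^{(t)},N^{(t)})_{t\in[\tau]}\in\mathcal A\Bigr\}.
\end{equation}
All polyhedra are given by inequalities, and $|I|$ is the binary length of the
input.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm with running time
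\[
2^{\tau\log(\tau+1)\,2^{O(d)}}\cdot|I|^{O(1)}
\]
that either reports that \eqref{eq:main} is infeasible or unbounded below, or
outputs an optimal solution together with its aggregates. The solution is a list
of rational generators with integer multiplicities, and it has at most $2^d$
generators of each type.
\end{theorem}

With $2^{2d+1}$ in place of $2^d$, this is \cite[Theorem~1]{JOS26}. The purpose
of this note is to prove it more simply. We refer to~\cite{JOS26} for its
applications to packing and scheduling.

\begin{remark}[The support bound is optimal]
Let $\tau=1$ and $k=2^d$, and let $P^{(1)}$ be the simplex with vertices
$(b,e_b)$ for $b\in\{0,1\}^d$, where the $e_b$ are the unit vectors of $\R^k$.
These vertices are the only generators, and the constraint
$v^{(1)}=(1,\dots,1)$ forces a solution to use all $2^d$ of them.
\end{remark}

\subsection{Algorithmic Ideas}

We start from the relaxation of Koana and Kumabe. It groups the generators into
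residue classes, allows fractional multiplicities, and requires only the vector
sum $z_C$ and the count $n_C$ of each class $C$ to be integral.
In~\cite{KK26,JOS26} the relaxation is justified by converting an arbitrary
\emph{feasible} point into a solution. To carry this out with costs and
continuous coordinates, \cite{JOS26} computes a sparse cheapest fractional
representation of each class and rounds it.

The new observation is that for strictly convex costs an \emph{optimal} point
needs no conversion. If it had a fractional multiplicity, we could gather one
unit of weight from several generators, move it to their mean, and pay strictly
less. For a similar reason each class contains at most one used point $x$, which
must then equal $z_C/n_C$. Strict convexity is arranged once, at the start, by
adding a relatively small multiple of $\|x\|_2^2$ to the costs.

The algorithm therefore never computes a fractional representation. It only has
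to test whether given class sums admit one, and Farkas' lemma turns this test
into a single linear program. Table~\ref{tab:compare} compares the two proofs.

\begin{table}[ht]
\centering\small
\caption{The steps of the two proofs.}\label{tab:compare}
\smallskip
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\linewidth}{@{}l>{\raggedright\arraybackslash}X
>{\raggedright\arraybackslash}p{0.33\linewidth}@{}}
\toprule
Step & Proof in \cite{JOS26} & This proof\\
\midrule
Structure & two support bounds and a constructive decomposition
 & one exchange lemma, used only in the analysis (Lemma~\ref{lem:exact})\\
Pricing & extension to a discrete convic function, minimized by \cite{VGZC20}
 & tangent cuts (Lemma~\ref{lem:pricing})\\
Separation & ellipsoid-based oracles for residue hulls, for fractional costs, and
 for a projection & one dual linear program (Lemma~\ref{lem:sep})\\
Output & primal recovery for a lexicographic program, rounding, averaging
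 & division and an explicit linear program (Proposition~\ref{prop:bounded})\\
Count bound & sparsification, projection with coefficient bounds, proximity
 \cite{CGST86} & subtracting integer rays (Lemma~\ref{lem:rays})\\
\bottomrule
\end{tabularx}
\end{table}

Several ingredients come from earlier work. The midpoint exchange is due
to~\cite{ES06}. From~\cite{JOS26} we take the modulus $2^d$, the enumeration of
$2^d$ classes per type, the use of fiber vertices, the potential $\|x\|_2^2$,
and the homogeneous test for unboundedness. The exchanges in
Lemma~\ref{lem:exact} are single steps of their support and reconstruction
arguments, and the latter builds on~\cite{KK26}. Projecting by Farkas' lemma is
Benders' method~\cite{Ben62}, and solving the dual of a configuration program by
pricing follows~\cite{KK82}. Tangent cuts go back to~\cite{Kel60}, and the
subtraction of integer rays is the classical argument for Meyer's
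theorem~\cite{Mey74}. We assume no result of~\cite{ES06,KK26,JOS26}.

\section{Preliminaries}

We write $\enc(\cdot)$ for binary encoding length. We use textbook facts on
linear programming~\cite{Sch86}. In particular, an optimal vertex of an explicit
polytope, or a Farkas certificate of infeasibility, can be found in polynomial
time. So can an integer $M\ge1$ with $P^{(t)}\subseteq[-M,M]^{d+k}$ for all $t$.

A \emph{separation oracle} for a convex set $K$ receives a rational point. It
confirms that the point is in $K$, or returns a rational linear inequality that
holds on $K$ and fails at the point. We need two general algorithms, both of
which are also used in~\cite{JOS26}.

\begin{theorem}[{Dadush \cite[Theorem~7.1.1]{Dad12}}]\label{thm:ip}
Let $T\ge1$ be a given integer. Let $K\subseteq[-T,T]^n$ be a compact convex set
with a separation oracle that answers each query $y$ in time
$(\sigma+\enc(y))^{O(1)}$. Then one can deterministically find a point of
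$K\cap\Z^n$, or decide that there is none, in time
$n^{O(n)}(\sigma+\enc(T))^{O(1)}$.
\end{theorem}

\begin{theorem}[{Gr\"otschel, Lov\'asz, and Schrijver
\cite[Theorem~6.4.9]{GLS88}}]\label{thm:gls}
Let $\Pi\subseteq\R^n$ be a nonempty polytope defined by inequalities of
encoding length at most $\varphi$ each. Given $n$, $\varphi$, a vector
$b\in\Q^n$, and a separation oracle for $\Pi$, one can deterministically find a
minimizer of $\pi^\top b$ over $\pi\in\Pi$ in oracle-polynomial time in
$n+\varphi+\enc(b)$.
\end{theorem}

We next restate \eqref{eq:main} with finitely many variables. A \emph{site} is a
pair $(t,x)$ with $x\in P^{(t)}_{\mathrm x}\cap\Z^d$. Its \emph{fiber} is the
polytope $\{u:(x,u)\in P^{(t)}\}$, which is a single point if $k=0$. Its
\emph{columns} are the triples $(t,x,u)$ in which $u$ is a vertex of the fiber.
Let $V$ be the set of all columns. By Cramer's rule and the dense encoding of
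the costs, every column and its cost $f^{(t)}(x)$ have encoding length at most a
fixed polynomial in $|I|$. Hence $|V|\le2^{|I|^{O(1)}}$. The algorithm never
lists $V$.

Write the constraints from $Q$ and $\mathcal A$ as one system
$\sum_tW^{(t)}(y^{(t)},v^{(t)},N^{(t)})\le c$ with $m$ rows. Let
$A\in\Q^{m\times V}$ be the matrix whose column $(t,x,u)$ is $W^{(t)}(x,u,1)$.
For $\theta\in\R^V_{\ge0}$, the \emph{weight} of a site is
$\theta(t,x)=\sum_u\theta_{t,x,u}$, and the site is \emph{active} if its weight
is positive. With $F(\theta)=\sum_{t,x}\theta(t,x)f^{(t)}(x)$, problem
\eqref{eq:main} is equivalent to
\begin{equation}\label{eq:finite}
\min\bigl\{F(\theta):\theta\in\R^V_{\ge0},\ A\theta\le c,\
\text{all weights are integers}\bigr\}.
\end{equation}
In one direction, write each generator as a convex combination of the columns of
its site. In the other, \emph{merge} the columns of each active site into their
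weighted mean, which is one generator with multiplicity $\theta(t,x)$. Both
operations preserve aggregates, counts, and cost.

\section{The Algorithm}

Until Section~\ref{sec:unbounded} we assume that the input includes an integer
$N_{\max}\ge1$ and that one row of $A\theta\le c$ is the \emph{count bound}
$\|\theta\|_1=\sum_tN^{(t)}\le N_{\max}$.

First we make the costs strictly convex. Let $q$ be the least common denominator
of the coefficients of all $f^{(t)}$, and put
\[
g^{(t)}(x)=(dM^2N_{\max}+1)\,q\,f^{(t)}(x)+\|x\|_2^2,
\qquad G(\theta)=\sum_{t,x}\theta(t,x)\,g^{(t)}(x).
\]
The polynomial $g^{(t)}$ has integer coefficients and is strictly convex on
$P^{(t)}_{\mathrm x}$. On the feasible set of \eqref{eq:finite}, the value $qF$
is an integer, and the terms $\|x\|_2^2$ contribute between $0$ and
$dM^2N_{\max}$ to $G$. So every minimizer of $G$ on this set also minimizes $F$.

Next we relax integrality. Let $L=2^d$. For $t\in[\tau]$ and
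$r\in\{0,\dots,L-1\}^d$, the \emph{class} $C=(t,r)$ contains the sites $(t,x)$
with $x\equiv r\pmod L$, together with their columns. It may be empty. Its
\emph{class sum} under $\theta$ is
\[
(z_C,n_C)=\sum_{(t,x)\in C}\theta(t,x)\,(x,1)\in\R^{d+1}.
\]
The relaxation is
\begin{equation}\label{eq:relax}
\min\bigl\{G(\theta):\theta\in\R^V_{\ge0},\ A\theta\le c,\
\text{all class sums lie in }\Z^{d+1}\bigr\}.
\end{equation}
Its feasible set contains that of \eqref{eq:finite}. This set is compact, so the
minimum is attained whenever \eqref{eq:relax} is feasible.

\subsection{Proving That the Relaxation Is Exact}

\begin{lemma}[Optima Are Integral and Sparse]\label{lem:exact}
In every optimal solution of \eqref{eq:relax}, all weights are integers, and no
two active sites of the same type are congruent modulo $2$.
\end{lemma}

\begin{proof}
Let $\theta$ be optimal. Fix a type $t$ and denote its sites simply by $x$.
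Consider numbers $0\le\beta_x\le\theta(t,x)$, at least two of them positive,
with total $\alpha=\sum_x\beta_x$ and with an integral mean
$\bar x=\frac1\alpha\sum_x\beta_xx$. To \emph{contract} $\beta$, remove weight
$\beta_x$ from the columns of each site $x$. The removed weight has a mean
$(\bar x,\bar u)$, which lies in $P^{(t)}$ by convexity. Write $\bar u$ as a
convex combination of the vertices of the fiber of $\bar x$, and add weight
$\alpha$ to the corresponding columns in these proportions.

A contraction preserves the aggregate and the count of type $t$, and hence
$A\theta$. It strictly decreases $G$, because $g^{(t)}$ is strictly convex.
Since $\theta$ is optimal,
\begin{equation}\label{eq:star}\tag{$*$}
\text{no contraction leaves all class sums integral.}
\end{equation}
We apply this three times.

\smallskip
\emph{Step 1: each class has at most $L$ active sites.}
The sites of a class have at most $2^d=L$ different residues modulo $2L$. If
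more than $L$ are active, then two active sites $x\ne x'$ are congruent modulo
$2L$, and their midpoint lies in the same class. Contracting equal small amounts
of $x$ and $x'$ changes no class sum, contrary to \eqref{eq:star}.

\smallskip
\emph{Step 2: all weights are integers.}
Suppose that the class $C=(t,r)$ has a fractional weight. For the active sites
$x$ of $C$, let $\delta_x\in[0,1)$ be the fractional part of $\theta(t,x)$. The
class sum is integral, so $\sum_x\delta_x(x,1)\in\Z^{d+1}$. In particular
$s=\sum_x\delta_x$ is a positive integer. We choose $0\le\beta\le\delta$ with
total $1$ and integral mean.

If $s=1$, take $\beta=\delta$. If $s\ge2$, round each $\delta_x$ down to a
multiple of $1/L$. By Step~1 this loses less than $1$ in all, so the total still
exceeds $1$. Lower the numbers further in steps of $1/L$ until their total is
exactly $1$, and call the result $\beta$. Its mean is
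\[
\bar x=r+\sum_x(L\beta_x)\,\frac{x-r}{L}\in\Z^d .
\]
In both cases every $\beta_x$ is less than $1$, so at least two are positive.
Contracting $\beta$ subtracts the integer vector $(\bar x,1)$ from the sum of
$C$ and adds it to the sum of the class of $\bar x$. This contradicts
\eqref{eq:star}.

\smallskip
\emph{Step 3: active sites differ modulo $2$.}
Suppose that $x\ne x'$ are active and congruent modulo $2$. Their midpoint is
integral, and by Step~2 both have weight at least $1$. Contracting one unit of
each changes every weight by an integer, contrary to \eqref{eq:star}.
\end{proof}

An optimal solution of \eqref{eq:relax} is therefore feasible for
\eqref{eq:finite}, where it minimizes $G$ and hence $F$. It has at most $2^d$
active sites per type. Since $L$ is even, it has at most one active site per
class.

\subsection{Searching for Integral Class Sums}

A \emph{selection} $\mathcal R$ consists of $2^d$ classes of each type. There
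are at most $2^{\tau d^22^d}$ selections. Put $D=\tau(d+1)2^d$. For a selection
$\mathcal R$ and an integer $\gamma$, let $K_{\mathcal R}(\gamma)\subseteq\R^D$
be the set of class-sum vectors $\zeta=(z_C,n_C)_{C\in\mathcal R}$ of all
$\theta\in\R^V_{\ge0}$ such that
\[
G(\theta)\le\gamma,\qquad A\theta\le c,\qquad
\theta\text{ vanishes outside the classes of }\mathcal R .
\]
This set is a linear image of a polytope, and it lies in
$[-MN_{\max},MN_{\max}]^D$. We shall find its integer points with
Theorem~\ref{thm:ip}. The separation oracle uses the following subroutine.

\begin{lemma}[Pricing]\label{lem:pricing}
Let $C=(t,r)$ be a class and let $h(x,u)=\mu\,g^{(t)}(x)+a(x,u)$, where
$\mu\ge0$ is rational and $a$ is a rational affine function. In time
$d^{O(d)}(|I|+\enc(\mu,a))^{O(1)}$ one can find a column $(t,x,u)$ of $C$ with
$h(x,u)<0$, or decide that there is none.
\end{lemma}

\begin{proof}
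We omit the index $t$. The values of $h$ at columns have polynomial encoding
length. We can thus compute a rational $\eta>0$ of polynomial length such that
each of these values that is negative is at most $-\eta$. Let
\[
H=\{x:\ (x,u)\in P\text{ and }h(x,u)\le-\eta\text{ for some }u\}.
\]
This set is compact and convex. On each fiber $h$ is affine, so it attains its
minimum at a vertex. Hence a column as required exists if and only if $H$
contains a point $x\in r+L\Z^d$, and given such an $x$, linear programming over
its fiber finds the column. We apply Theorem~\ref{thm:ip} to
$(H-r)/L\subseteq[-M-1,M+1]^d$. It remains to separate a query $\bar x$ from $H$
in polynomial time.

Linear programming does this for the projection of any explicit polyhedron
$\{(x,u):E_1x+E_2u\le e\}$. Either $E_2u\le e-E_1\bar x$ is solvable, or we
obtain $\omega\ge0$ with $\omega^\top E_2=0$ such that $\bar x$ violates the
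valid inequality $\omega^\top E_1x\le\omega^\top e$.

Apply this test to $P$ first. If $\bar x\notin P_{\mathrm x}$, we are done.
Otherwise let $\bar h$ be the affine function obtained from $h$ by replacing $g$
with its tangent $g(\bar x)+\nabla g(\bar x)^\top(x-\bar x)$. Dense encoding
lets us compute it in polynomial time. Since $g$ is convex on $P_{\mathrm x}$
and $\mu\ge0$, we have $\bar h\le h$ on $P$, with equality when $x=\bar x$. So
the projection of the explicit polyhedron $\{(x,u)\in P:\bar h(x,u)\le-\eta\}$
contains $H$, and it contains $\bar x$ only if $H$ does. Applying the test to
this polyhedron answers the query.
\end{proof}

\begin{lemma}[Separation]\label{lem:sep}
The polytope $K_{\mathcal R}(\gamma)$ has a separation oracle that answers a
query $\bar\zeta$ in time $d^{O(d)}(|I|+D+\enc(\gamma,\bar\zeta))^{O(1)}$.
\end{lemma}

\begin{proof}
Keep only the columns of the classes in $\mathcal R$, and write each class-sum
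equation as two inequalities. Then $\zeta\in K_{\mathcal R}(\gamma)$ means that
a system
\[
B\theta\le b(\zeta),\quad\theta\ge0,
\qquad\text{where }b(\zeta)=(\gamma,c,\zeta,-\zeta),
\]
is solvable. The matrix $B$ has $1+m+2D$ rows and does not depend on $\zeta$. By
Farkas' lemma, the system is solvable if and only if $\pi^\top b(\zeta)\ge0$ for
every $\pi$ in
\[
\Pi=\{\pi\in[0,1]^{1+m+2D}:\pi^\top B\ge0\}.
\]
We therefore minimize $\pi^\top b(\bar\zeta)$ over $\Pi$. If the minimum is
nonnegative, then $\bar\zeta\in K_{\mathcal R}(\gamma)$. Otherwise a minimizer
$\pi$ gives the linear inequality $\pi^\top b(\zeta)\ge0$, which holds on
$K_{\mathcal R}(\gamma)$ and fails at $\bar\zeta$.

The polytope $\Pi$ contains $0$, and each of its inequalities has encoding
length $(|I|+D)^{O(1)}$. So Theorem~\ref{thm:gls} performs the minimization once
we can separate a point $\pi$ from $\Pi$. Check $0\le\pi\le1$ directly. A column
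$(t,x,u)$ of $B$ in the class $C$ consists of $g^{(t)}(x)$, the vector
$W^{(t)}(x,u,1)$, the vectors $\pm(x,1)$ in the rows belonging to $C$, and
zeros. Its product with $\pi$ is thus $\pi_1g^{(t)}(x)+a_C(x,u)$ for an explicit
affine function $a_C$. One call to Lemma~\ref{lem:pricing} for each
$C\in\mathcal R$ finds a violated inequality of $\pi^\top B\ge0$ if there is
one.
\end{proof}

\subsection{Reading Off an Optimal Solution}

\begin{proposition}[The Case of Bounded Count]\label{prop:bounded}
If \eqref{eq:main} includes a count bound, then in time
$2^{\tau\log(\tau+1)\,2^{O(d)}}|I|^{O(1)}$ one can report infeasibility or find
an optimal solution with rational generators, at most $2^d$ of each type.
\end{proposition}

\begin{proof}
Call an integer $\gamma$ \emph{attainable} if $K_{\mathcal R}(\gamma)$ contains
an integer point for some selection $\mathcal R$. Such a point comes from a
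feasible solution of \eqref{eq:relax} with cost at most $\gamma$. So if
\eqref{eq:relax} is infeasible, then no $\gamma$ is attainable, and
\eqref{eq:finite} is infeasible too. Otherwise, by Lemma~\ref{lem:exact}, an
optimal solution of \eqref{eq:relax} has an integer cost $\gamma^*$ and vanishes
outside some selection. The attainable integers are then exactly those with
$\gamma\ge\gamma^*$.

Compute an integer $\Gamma$ of length $|I|^{O(1)}$ that bounds $|G(\theta)|$
whenever $\|\theta\|_1\le N_{\max}$. We test attainability by applying
Theorem~\ref{thm:ip} and Lemma~\ref{lem:sep} to every selection. Binary search
in $[-\Gamma,\Gamma]$ then detects infeasibility, or finds $\gamma^*$, a
selection $\mathcal R$, and an integer point $(z_C,n_C)_{C\in\mathcal R}$ of
$K_{\mathcal R}(\gamma^*)$.

This point consists of the class sums of some optimal solution $\theta$ of
\eqref{eq:relax}. We do not know $\theta$, but Lemma~\ref{lem:exact} determines
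its weights. Each class $C$ with $n_C>0$ has exactly one active site, which must
have weight $n_C$ and position
\[
x_C=z_C/n_C .
\]
There are no other active sites. Let $t_C$ be the type of $C$, and let $C$ range
over the classes with $n_C>0$. We solve the explicit linear system
\[
(x_C,u_C)\in P^{(t_C)}\ \text{ for all }C,\qquad
\sum_Cn_C\,W^{(t_C)}(x_C,u_C,1)\le c
\]
for rational vectors $u_C$. Merging the columns of $\theta$ shows that it is
solvable. We output the generators $(x_C,u_C)$ with multiplicities $n_C$, and
their aggregates. This solution is feasible and has at most $2^d$ generators per
type. Its cost does not depend on the $u_C$, so it equals the optimum
$F(\theta)$.

The search applies Theorem~\ref{thm:ip} to $2^{\tau d^22^d}|I|^{O(1)}$
polytopes. Since $d\le D$, each application takes time $D^{O(D)}|I|^{O(1)}$,
oracle calls included. The final linear system has size $(D+|I|)^{O(1)}$. The
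time bound follows from $D\log D\le\tau\log(\tau+1)\,2^{O(d)}$.
\end{proof}

\subsection{Dropping the Count Bound}\label{sec:unbounded}

From now on $A\theta\le c$ is the original system, with no count bound added.
The \emph{homogeneous problem} is \eqref{eq:finite} with $c$ replaced by $0$.
Only the logarithm of a count bound affects the running time, so we can afford a
bound that grows with the exponentially large number $|V|$.

\begin{lemma}[Short Solutions]\label{lem:rays}
One can compute in polynomial time an integer $N_\star\ge1$ with the following
property. Every feasible solution of \eqref{eq:finite} has the form
$\theta'+\sum_i\kappa_i\rho_i$ with $\kappa_i\in\Z_{\ge0}$, where $\theta'$ is
feasible for \eqref{eq:finite}, each $\rho_i$ is feasible for the homogeneous
problem, and $\|\theta'\|_1,\|\rho_i\|_1\le N_\star$.
\end{lemma}

\begin{proof}
Consider the polyhedra
\[
\Theta=\{\theta\ge0:A\theta\le c\},\qquad
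\Theta_0=\{\rho\ge0:A\rho\le0,\ \mathbf 1^\top\rho=1\}
\]
in $\R^V$. A vertex of either has at most $m+1$ nonzero coordinates. They solve
a nonsingular system of order at most $m+1$ whose entries have length
$|I|^{O(1)}$. By Cramer's rule we can compute an integer
$\Delta\ge\max\{1,|V|\}$ of length $|I|^{O(1)}$ that bounds the $\ell_1$-norm
and the least common denominator of each such vertex. Put
$N_\star=\Delta+\Delta^2$.

Let $\theta$ be feasible for \eqref{eq:finite}. The polyhedron $\Theta$ is
pointed, and the vertices of $\Theta_0$ generate its recession cone. By the
theorems of Minkowski and Carath\'eodory, $\theta=\bar\theta+\sum_i\mu_i\rho_i$
with $\mu_i\ge0$ and at most $|V|$ terms. Here $\bar\theta$ is a convex
combination of vertices of $\Theta$, and each $\rho_i$ is a vertex of $\Theta_0$
multiplied by its least common denominator. Thus $\rho_i\in\Z^V$ and
$\|\bar\theta\|_1,\|\rho_i\|_1\le\Delta$. Take $\kappa_i=\lfloor\mu_i\rfloor$
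and $\theta'=\bar\theta+\sum_i(\mu_i-\kappa_i)\rho_i$. Then $\theta'\in\Theta$
and $\|\theta'\|_1\le\Delta+|V|\Delta\le N_\star$. The weights of $\theta'$ are
integers because $\theta-\theta'\in\Z^V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Proposition~\ref{prop:bounded} on the given problem and on the homogeneous
problem, adding the count bound $N_{\max}=N_\star$ to both. Since
$\enc(N_\star)=|I|^{O(1)}$, both runs meet the time bound.

If the first run reports infeasibility, then \eqref{eq:main} is infeasible by
Lemma~\ref{lem:rays}. Suppose that it returns a solution. The second run also
returns one, since $0$ is feasible there. If the second solution has negative
cost, then adding its multiples to the first shows that \eqref{eq:main} is
unbounded below.

Otherwise all vectors $\rho_i$ in Lemma~\ref{lem:rays} satisfy $F(\rho_i)\ge0$.
Every feasible $\theta$ then has $F(\theta)\ge F(\theta')$ for some feasible
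$\theta'$ with $\|\theta'\|_1\le N_\star$. So the solution from the first run is
optimal for \eqref{eq:main}, and it has at most $2^d$ generators per type.
\end{proof}

\begin{remark}[Other subroutines]
The analysis in~\cite{JOS26} also covers costs that are given by an evaluation
oracle, have a known magnitude bound and common denominator, and satisfy
Jensen's inequality on lattice points. Contractions use Jensen's inequality only
at lattice points. The proof above therefore extends to such costs if the
pricing routine of~\cite{JOS26} replaces Lemma~\ref{lem:pricing}. The factor
$\log(\tau+1)$ enters only through the term $n^{O(n)}$ in Theorem~\ref{thm:ip}.
A recent preprint~\cite[Theorem~E.1]{IP26} gives a singly exponential version of
that theorem, on which we do not rely.
\end{remark}

\section{Declaration of Generative AI Use}
This note and its proofs were written by an AI system, Claude. They have not
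been refereed or formally verified.

\end{document}
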